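\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\sign}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\tp}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Triality and the octonionic Grothendieck inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Grothendieck constant decreases from the reals to the complex numbers to the quaternions. We show that it rises again over the octonions: $1.505<K_G^\OO<1.71$, and $K_G^\HH<K_G^\CC<K_G^\OO<K_G^\R$. For positive semidefinite matrices we determine the best constant exactly. The sequence $\pi/2$, $4/\pi$, $32/(9\pi)$ does not end with the value $4096/(1225\pi)\approx1.064$ predicted by the dimension. It ends with $1.385\ldots$, the minimum of an explicit hypergeometric expression. The main tool is a rounding that uses a triality identity in place of the Schur product theorem. We also treat the symmetric Grothendieck inequality and weighted Laplacians.
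\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\F$ be one of the four normed division algebras $\R,\CC,\HH,\OO$. For $x,y\in\F^l$ put $\langle x,y\rangle=\sum_k\bar x_ky_k$ and $\|x\|^2=\langle x,x\rangle$. The \emph{Grothendieck constant} $K_G^\F$ is the least $K$ such that
\begin{equation}\label{GI}
\max_{\|x_i\|=\|y_j\|=1}\biggl|\sum_{i=1}^m\sum_{j=1}^n M_{ij}\langle x_i,y_j\rangle\biggr|
\le K\max_{|\varepsilon_i|=|\delta_j|=1}\biggl|\sum_{i=1}^m\sum_{j=1}^n M_{ij}(\bar\varepsilon_i\delta_j)\biggr|
\end{equation}
for all $l,m,n$ and all $M\in\F^{m\times n}$, where $x_i,y_j\in\F^l$ and $\varepsilon_i,\delta_j\in\F$. Grothendieck \cite{Gro} proved that $K_G^\R$ and $K_G^\CC$ are finite. Krivine \cite{Kri79} showed that $K_G^\R<1.78222$, and Haagerup \cite{Haa} that $K_G^\CC<1.40491$. Heilman, Jones and Malavolta \cite{HJMc,HJMr} recently obtained $1.773\le K_G^\R\le1.7799$ and $1.4<K_G^\CC<1.4049$. Friedland, Lai and Lim \cite{FLL} carried Haagerup's method over to the quaternions and proved $K_G^\HH\le1.2168$.

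Let $K_+^\F$ be the best constant in \eqref{GI} for positive semidefinite matrices. In the associative cases it is known exactly \cite{Gro,Rie,Nes,FL,FLL}:
\[
K_+^\R=\frac\pi2,\qquad K_+^\CC=\frac4\pi,\qquad K_+^\HH=\frac{32}{9\pi}.
\]
These are the values at $d=1,2,4$ of $d/(\E|z|)^2$, where $z$ is a standard Gaussian vector in $\R^d$. At $d=8$ this formula gives $4096/(1225\pi)\approx1.064$. By the work of Bri\"et, Oliveira and Vallentin \cite{BOV}, that is indeed the best constant over $\OO$ for positive semidefinite matrices with \emph{real} entries. One might therefore expect the octonionic constants to be the smallest of all.

This paper treats the remaining case $\F=\OO$, and shows that the expectation is wrong. Define
\begin{equation}\label{defI}
I(q)=7\int_0^{\pi/2}\sqrt{\cos^2\theta+q\sin^2\theta}\,\sin^6\theta\,d\theta=\frac{35\pi}{32}\,{}_2F_1\Bigl(-\frac12,\frac72;4;1-q\Bigr),\qquad q\ge0,
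\end{equation}
and
\begin{equation}\label{defkappa}
\kappa(\lambda)=\frac2\pi\,\sup_{q\ge0}\frac{I(q)^2}{1+7q/\lambda},\qquad 0<\lambda\le 1.
\end{equation}

\begin{theorem}\label{main}
The octonionic Grothendieck constant satisfies
\[
1.505<\frac1{\kappa(1/2)}\le K_G^\OO\le\frac{2}{\pi\kappa(1/2)}\,K_G^\R<1.71,\qquad\text{where }\ \frac{2}{\pi\kappa(1/2)}<0.96.
\]
Consequently $K_G^\HH<K_G^\CC<K_G^\OO<K_G^\R$.
\end{theorem}

\begin{theorem}\label{nesterov}
The best constant for positive semidefinite octonionic matrices is
\[
K_+^\OO=\frac1{\kappa(2/3)}=\frac\pi2\,\inf_{q\ge0}\frac{1+21q/2}{I(q)^2}=1.385\ldots.
\]
Consequently $K_+^\HH<K_+^\CC<K_+^\OO<K_+^\R$.
\end{theorem}

We also prove the symmetric Grothendieck inequality of \cite{FL} over $\OO$, with a constant between $1.77$ and $2.26$. Finally, the semidefinite relaxation of the minimum of a weighted Laplacian loses at most a factor $3/2$ over $\HH$, but we show that it loses an unbounded factor over $\OO$. We do not determine the exact value of $K_G^\OO$, and we do not improve the known bounds for $K_G^\R$, $K_G^\CC$ or $K_G^\HH$.

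We now explain the reversal. Over an associative algebra, multiplying all the vectors on the left by a unit scalar preserves their inner products. A solution of the vector problem thus comes with $\dim_\R\F-1$ further copies, and this is what makes Gaussian rounding efficient. Over $\OO$ this symmetry is lost. Moreover, Gram matrices need not be positive semidefinite, and the Schur product argument of \cite{FLL} does not apply. What survives is a family of $28$ copies that reproduces the inner products with weight $1/2$. Our rounding mixes the original solution with these copies. Our examples show that nothing better is available in general.

The weaker bound $K_G^\OO\le K_G^\R$ follows from Krivine's form of Grothendieck's theorem for Banach lattices \cite{Kri74}. Splitting a rounding into its linear part and a remainder is the method of Rietz \cite{Rie}; see also \cite{AN}. Our examples are built on Grothendieck's example for the constant $\pi/2$. The closest earlier analysis of a block problem that we know is that of Bandeira, Kennedy and Singer \cite{BKS} for the orthogonal and unitary groups.

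\section{Octonions}\label{sec:oct}
\subsection{Basic facts on octonions}
We identify $\OO$ with $\R^8$, with orthonormal basis $e_0=1,e_1,\dots,e_7$ and inner product $(a,b)=\Re(\bar ab)$. We use the following standard identities; see \cite{Baez,CS}.
\begin{gather}
|ab|=|a||b|,\qquad \overline{ab}=\bar b\bar a,\qquad (ab,c)=(b,\bar ac)=(a,c\bar b),\qquad \Re((ab)c)=\Re(a(bc)),\label{basic}\\
(aba)c=a(b(ac)).\label{moufang}
\end{gather}
Let $R(a)\in\R^{8\times8}$ be the matrix of $b\mapsto ba$. By \eqref{basic},
\begin{equation}\label{Rform}
R(a)^\tp=R(\bar a),\qquad R(a)^\tp R(a)=|a|^2I_8,\qquad \Re\bigl(a(\bar\varepsilon\delta)\bigr)=(\varepsilon,R(a)\delta).
\end{equation}
Put $J_r=R(e_r)$. Polarizing \eqref{Rform} shows that $J_1,\dots,J_7$ are skew symmetric, orthogonal and pairwise anticommuting. For $S\subset\{1,\dots,7\}$ let $J_S$ be the product of the $J_r$, $r\in S$, in increasing order. Let $\Lambda_k$ be the span of the $J_S$ with $|S|=k$.

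Real matrices carry the inner product $(A,B)=\tr A^\tp B$ and its norm $\|A\|$. Define
\[
T(A)=\sum_{r=1}^7J_rAJ_r^\tp,\qquad A\in\R^{8\times8}.
\]

\begin{lemma}\label{clifford}
There is an orthogonal decomposition $\R^{8\times8}=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$. The scalar matrices form $\Lambda_0$, the skew symmetric matrices form $\Lambda_1\oplus\Lambda_2$, and the traceless symmetric matrices form $\Lambda_3$. The map $T$ acts on $\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_3$ by $7,-5,3,-1$ respectively.
\end{lemma}
\begin{proof}
We have $J_rJ_SJ_r^\tp=(-1)^{|S\setminus\{r\}|}J_S$. Summing over $r$ gives the eigenvalues. Two sets $S,S'$ give the same seven signs only if their symmetric difference is empty or has seven elements. So the $64$ matrices $J_S$ with $|S|\le3$ are pairwise orthogonal. Finally $J_S^\tp=(-1)^{k(k+1)/2}J_S$ for $|S|=k$.
\end{proof}

\subsection{Vectors and two norms}
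We write $x\in\OO^l$ as the matrix $X\in\R^{8\times l}$ with columns $x_1,\dots,x_l$, so that $\|x\|=\|X\|$. For $M\in\OO^{m\times n}$ and families $X=(X_i)$, $Y=(Y_j)$, put
\[
B_M(X,Y)=\sum_{i,j}\tr\bigl(X_i^\tp R(M_{ij})Y_j\bigr)=\Re\sum_{i,j}M_{ij}\langle x_i,y_j\rangle .
\]
Let $\|M\|_{\infty,1}$ be the maximum on the right of \eqref{GI}. Let $\|M\|_G$ be the maximum on the left, taken also over $l$. It is attained, since the rows of the $X_i$ and $Y_j$ span a space of dimension at most $8(m+n)$.

\begin{lemma}\label{realpart}
We have
\[
\|M\|_G=\max_{\|X_i\|,\|Y_j\|\le1}B_M(X,Y),\qquad \|M\|_{\infty,1}=\max_{|\varepsilon_i|,|\delta_j|\le1}B_M(\varepsilon,\delta),
\]
and both maxima are attained at unit vectors.
\end{lemma}
\begin{proof}
Since $|s|=\max_{|a|=1}\Re(as)$, \eqref{basic} shows that the absolute value on the left of \eqref{GI} equals $\max_{|a|=1}B_{aM}(X,Y)$. For $|a|=1$, \eqref{moufang} gives
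\[
(\varepsilon,\delta(ac))=\bigl(a\varepsilon,a(\delta(ac))\bigr)=(a\varepsilon,(a\delta a)c).
\]
The maps $\varepsilon\mapsto a\varepsilon$ and $\delta\mapsto a\delta a$ are orthogonal. Apply them to each coordinate to see that $B_{aM}$ and $B_M$ have the same maximum over unit vectors, for each $l$. By bilinearity the maxima over unit spheres and unit balls agree.
\end{proof}

\subsection{A substitute for Schur's theorem}
For $X\in\R^{8\times l}$ define two wider matrices by placing blocks side by side:
\[
X^{(1)}=\frac1{\sqrt7}\,[\,J_SX\,]_{|S|=1}\in\R^{8\times7l},\qquad X^{(2)}=\frac1{\sqrt{21}}\,[\,J_SX\,]_{|S|=2}\in\R^{8\times21l}.
\]
These operations are applied to families member by member. The $28$ matrices $J_S$ used here form a basis of $\mathfrak{so}(8)$. Part (1) below is the Casimir identity attached to infinitesimal triality, but we verify it directly.

\begin{lemma}\label{triality}
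\begin{enumerate}
\item For all $M,X,Y$,
\[
3B_M(X^{(2)},Y^{(2)})-B_M(X^{(1)},Y^{(1)})=2B_M(X,Y).
\]
\item If $\|X\|=1$ and $\Sigma=XX^\tp$, then $X^{(1)}X^{(1)\tp}=X^{(2)}X^{(2)\tp}=(I_8-\Sigma)/7$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that
\[
\sum_{|S|=2}J_S^\tp J_rJ_S-\sum_{|S|=1}J_S^\tp J_rJ_S=14J_r,\qquad r=0,\dots,7.
\]
For $r=0$ this says $21-7=14$. For $r\ge1$ the first sum is $(15-6)J_r$ and the second is $(1-6)J_r$.

(2) Since $\Sigma-I_8/8\in\Lambda_3$, Lemma~\ref{clifford} gives $T(\Sigma)=I_8-\Sigma$. Hence $T^2(\Sigma)=6I_8+\Sigma$. On the other hand $T^2(\Sigma)=7\Sigma+2\sum_{|S|=2}J_S\Sigma J_S^\tp$. So the last sum is $3(I_8-\Sigma)$.
\end{proof}

\subsection{Octonion Gaussians and the function $\kappa(\lambda)$}
Let $z=(z_0,\dots,z_7)$ be a standard Gaussian vector in $\R^8$. A centered Gaussian vector with covariance matrix $C$ has expected length
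\[
\phi(C)=\E\sqrt{z^\tp Cz}.
\]
The function $\phi$ is concave and increasing on positive semidefinite matrices, and it is invariant under orthogonal conjugation. Write $\phi(r,t)$ for its value at $\diag(r,t/7,\dots,t/7)$.

In polar coordinates, $\phi(1,7q)$ is a constant multiple of $I(q)$. The case $q=0$ shows that the constant is $\sqrt{2/\pi}$. By homogeneity and continuity,
\begin{equation}\label{kappaphi}
\kappa(\lambda)=\max\{\phi(r,t)^2:\ r,t\ge0,\ r+t/\lambda\le1\}.
\end{equation}
Fix $\lambda$ and a maximizer $(r,t)$, and put
\[
G=\bigl(\sqrt r\,z_0,\sqrt{t/7}\,z_1,\dots,\sqrt{t/7}\,z_7\bigr),\qquad \alpha=\E\frac{G_0z_0}{|G|},\qquad \beta=\sqrt7\,\E\frac{G_1z_1}{|G|}.
\]
Then $\phi(r,t)=\E|G|=\sqrt r\,\alpha+\sqrt t\,\beta$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{alphabeta}
\alpha^2+\lambda\beta^2\ge\kappa(\lambda).
\end{equation}

\subsection{A sign function for octonions}
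The map $z\mapsto G/|G|$ is suited to matrices $X$ of rank one. The next lemma adapts it to every rank, with the same $\alpha$ and $\beta$.

\begin{lemma}\label{sign}
Let $\Sigma\in\R^{8\times8}$ be positive semidefinite with trace $1$. Suppose that $W\in\R^{8\times p}$, where $p\ge8$, satisfies
\begin{equation}\label{cov}
WW^\tp=\alpha^2\Sigma+\beta^2(I_8-\Sigma)/7.
\end{equation}
Let $g\in\R^p$ and $z\in\R^8$ be standard Gaussian vectors. Then there are measurable maps $f:\R^p\to\R^8$ and $\xi:\R^8\to\R^p$, with values in the unit balls, such that
\[
W=\E\bigl[f(g)g^\tp\bigr]=\E\bigl[z\,\xi(z)^\tp\bigr].
\]
\end{lemma}
\begin{proof}
Let $\sigma_0,\dots,\sigma_7$ be the eigenvalues of $\Sigma$. Take a singular value decomposition $W=UDV^\tp$, where $U$ is orthogonal, $V^\tp V=I_8$, and
\[
D=\diag(d_0,\dots,d_7),\qquad d_k^2=\alpha^2\sigma_k+\beta^2(1-\sigma_k)/7.
\]
Let $F^j(z)$ be the map $G/|G|$ with the coordinate $j$ in the role of the coordinate $0$. Its $k$th coordinate $F^j_k$ is even in $z_h$ for $h\ne k$. Also $\E[F^j_kz_k]$ equals $\alpha$ if $j=k$, and $\beta/\sqrt7$ otherwise. Put
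\[
F_k(z)=\sign(z_k)\Bigl(\sum_j\sigma_jF^j_k(z)^2\Bigr)^{1/2}.
\]
Then $|F|\le1$, and $\E[F_kz_h]=0$ for $h\ne k$. By convexity of the Euclidean norm,
\[
\E[F_kz_k]=\E\Bigl(\sum_j\sigma_j(F^j_kz_k)^2\Bigr)^{1/2}\ge\Bigl(\sum_j\sigma_j\bigl(\E[F^j_kz_k]\bigr)^2\Bigr)^{1/2}=d_k.
\]
After multiplying each $F_k$ by a constant in $[0,1]$, we have $\E[F(z)z^\tp]=D$. Since $D$ is symmetric, also $\E[zF(z)^\tp]=D$. Now take $f(g)=UF(V^\tp g)$ and $\xi(z)=VF(U^\tp z)$.
\end{proof}

\subsection{An upper bound on $K_G^\OO$}
We use the second representation in Lemma~\ref{sign} to reduce to the real inequality. Behind this step is the description of $1$-summing norms on Hilbert space by Gaussian averages \cite{Gar}.

\begin{proposition}\label{upper}
For every octonionic matrix $M$, $\ \kappa(1/2)\,\|M\|_G\le\frac2\pi K_G^\R\,\|M\|_{\infty,1}$.
\end{proposition}
\begin{proof}
Take $\alpha,\beta$ for $\lambda=1/2$, and unit vectors with $B_M(X,Y)=\|M\|_G$. Put
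\[
W_i=\Bigl[\alpha X_i,\ \tfrac{\sqrt3}2\beta X_i^{(2)},\ \tfrac12\beta X_i^{(1)}\Bigr],\qquad
W_j'=\Bigl[\alpha Y_j,\ \tfrac{\sqrt3}2\beta Y_j^{(2)},\ -\tfrac12\beta Y_j^{(1)}\Bigr].
\]
By Lemma~\ref{triality}(1) and \eqref{alphabeta},
\[
B_M(W,W')=(\alpha^2+\beta^2/2)\,B_M(X,Y)\ge\kappa(1/2)\,\|M\|_G.
\]
By Lemma~\ref{triality}(2), each $W_i$ and $W_j'$ satisfies \eqref{cov} for some $\Sigma$. So $W_i=\E[z\,\xi_i(z)^\tp]$ and $W_j'=\E[z'\eta_j(z')^\tp]$, where $|\xi_i|,|\eta_j|\le1$ and $z,z'$ are independent standard Gaussian vectors in $\R^8$. Hence
\[
B_M(W,W')=\sum_{i,j}\E\Bigl[\bigl(z,R(M_{ij})z'\bigr)\,\bigl(\xi_i(z),\eta_j(z')\bigr)\Bigr].
\]
Apply the real Grothendieck inequality to the integrable real kernel $(z,R(M_{ij})z')$, with rows indexed by $(i,z)$ and columns by $(j,z')$. This reduces to the case of a finite matrix on approximating $\xi_i,\eta_j$ uniformly by simple functions. We obtain
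\[
B_M(W,W')\le K_G^\R\sup_{a_i,b_j:\R^8\to[-1,1]}\ \sum_{i,j}\Bigl(\E[a_i(z)z],\,R(M_{ij})\,\E[b_j(z')z']\Bigr).
\]
For a unit vector $w$ we have $(w,\E[a_i(z)z])\le\E|(w,z)|=\sqrt{2/\pi}$. So all the vectors $\E[a_i(z)z]$ and $\E[b_j(z')z']$ have length at most $\sqrt{2/\pi}$. By Lemma~\ref{realpart} the supremum is at most $\frac2\pi\|M\|_{\infty,1}$.
\end{proof}

\subsection{A lower bound on $K_G^\OO$}
Let $\lambda\in\{1/2,2/3\}$. On the sphere $\mathrm S^7$ of unit octonions define the kernel
\[
m_\lambda(u,v)=2(1-\lambda)\,\bar vu+8(2\lambda-1)\,(u,v).
\]
It satisfies $m_\lambda(v,u)=\overline{m_\lambda(u,v)}$. On $\R^{8\times8}$ define
\[
T_\lambda=\frac{1-\lambda}4(\mathrm{id}+T)+(2\lambda-1)\,\mathrm{id}.
\]
By Lemma~\ref{clifford}, its eigenvalues are as follows.
\begin{equation}\label{table}
\begin{array}{c|cccc}
&\Lambda_0&\Lambda_1&\Lambda_2&\Lambda_3\\ \hline
\lambda=1/2&1&-1/2&1/2&0\\
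\lambda=2/3&1&0&2/3&1/3
\end{array}
\end{equation}

\begin{lemma}\label{kernel}
Let $u,v$ be independent random points of $\mathrm S^7$ with the same law. For a bounded map $\varepsilon:\mathrm S^7\to\OO$ put $\hat\varepsilon=\sqrt8\,\E[\varepsilon(u)u^\tp]$. Then
\[
\E\bigl(\varepsilon(u),R(m_\lambda(u,v))\delta(v)\bigr)=(\hat\varepsilon,T_\lambda\hat\delta).
\]
\end{lemma}
\begin{proof}
By \eqref{basic}, $(\bar vu,e_r)=(u,J_rv)$. Hence $R(\bar vu)=\sum_{r=0}^7(u,J_rv)J_r$, and the term $r=0$ is $(u,v)I_8$. It remains to note that $8\,\E[(u,J_rv)(\varepsilon(u),J_r\delta(v))]=(\hat\varepsilon,J_r\hat\delta J_r^\tp)$.
\end{proof}

The eigenvalue $-1/2$ shows that the Gram kernel $m_{1/2}(u,v)=\bar vu$ is not positive semidefinite. The important point for us is that the eigenvalue $1$ is simple. Over $\CC$ and $\HH$ the corresponding eigenvalue has multiplicity $2$ and $4$.

\begin{proposition}\label{lower}
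Let $\lambda\in\{1/2,2/3\}$ and $\tau>0$. There is a self-adjoint octonionic matrix $M$ with $\|M\|_G\ge1-\tau$ and $\|M\|_{\infty,1}\le\kappa(\lambda)+\tau$. If $\lambda=2/3$, then also $B_M(\delta,\delta)\ge0$ for all $\delta$.
\end{proposition}
\begin{proof}
Give $\Omega=\mathrm S^{N-1}\times\mathrm S^7$ the uniform probability measure, and consider the kernel
\[
\mathcal M\bigl((\xi,u),(\eta,v)\bigr)=N(\xi,\eta)\,m_\lambda(u,v).
\]
For bounded $\varepsilon:\Omega\to\OO$ put $\hat\varepsilon_k=\sqrt{8N}\,\E[\xi_k\varepsilon(\xi,u)u^\tp]$. By Lemma~\ref{kernel}, the bilinear form of $\mathcal M$ is
\begin{equation}\label{contform}
\mathcal B(\varepsilon,\delta)=\sum_{k=1}^N(\hat\varepsilon_k,T_\lambda\hat\delta_k).
\end{equation}
For $\lambda=2/3$ it is positive semidefinite by \eqref{table}.

\emph{Vectors.} Take the unit vector $x(\xi,u)=(\xi_1u,\dots,\xi_Nu)\in\OO^N$. For its $h$th coordinate $\varepsilon=\xi_hu$ we have $\hat\varepsilon_h=I_8/\sqrt{8N}$, and $\hat\varepsilon_k=0$ for $k\ne h$. So each coordinate contributes $1/N$, and $\mathcal B(x,x)=1$.

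\emph{Scalars.} Let $|\varepsilon|,|\delta|\le1$. By the Cauchy--Schwarz inequality, $\mathcal B(\varepsilon,\delta)\le\mu^2$, where $\mu$ is the supremum of $\sum_k(\hat\varepsilon_k,A_k)$ over all $|\varepsilon|\le1$ and all
\[
A_k=|T_\lambda|^{1/2}H_k\quad\text{with}\quad\sum_k\|H_k\|^2=1.
\]
Fix such matrices, and let $g$ be a standard Gaussian vector in $\R^N$. Then
\begin{equation}\label{mu}
\sum_k(\hat\varepsilon_k,A_k)\le\sqrt{8N}\,\E\Bigl|\sum_k\xi_kA_ku\Bigr|=\frac{\sqrt N}{\E|g|}\,\E\,\phi(C_u),\qquad C_u=8\sum_kA_kuu^\tp A_k^\tp.
\end{equation}
Given $u$, choose $Q$ uniformly among the orthogonal matrices with $Qu=e_0$. Then
\[
\E[QC_uQ^\tp]=\diag(r,t/7,\dots,t/7),\quad\text{where}\quad r=\E[u^\tp C_uu],\quad r+t=\E\tr C_u .
\]
By invariance and concavity, $\E\phi(C_u)\le\phi(r,t)$.

Let $p_0,p_1,p_2$ be the sums over $k$ of the squared norms of the scalar, skew symmetric and traceless symmetric parts of $A_k$. Define $h_0,h_1,h_2$ in the same way from $H_k$. For a traceless symmetric matrix $S$ one has $\E(u^\tp Su)=0$ and $\E(u^\tp Su)^2=\|S\|^2/40$. Hence
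\[
r=p_0+p_2/5,\qquad t=p_1+4p_2/5.
\]
By \eqref{table}, $p_0=h_0$, $p_1\le\lambda h_1$ and $p_2=(2\lambda-1)h_2$. Therefore
\[
r+t/\lambda\le h_0+h_1+(2\lambda-1)\Bigl(\frac15+\frac4{5\lambda}\Bigr)h_2\le1,
\]
since the coefficient of $h_2$ is $0$ or $7/15$. Now \eqref{kappaphi} and \eqref{mu} give $\mu^2\le\kappa(\lambda)N/(\E|g|)^2$. Choose $N$ so large that this is at most $\kappa(\lambda)+\tau$.

\emph{Discretization.} Partition $\Omega$ into finitely many measurable sets $\Omega_i$, and let $M_{ij}$ be the integral of $\mathcal M$ over $\Omega_i\times\Omega_j$. Then $M$ is self-adjoint, and $B_M$ is the restriction of $\mathcal B$ to functions constant on each $\Omega_i$. This gives the bound on $\|M\|_{\infty,1}$ and the positivity. Let $x_i$ be a value of $x$ on $\Omega_i$. As $x$ is continuous and $\mathcal M$ is bounded, $B_M(X,X)\ge1-\tau$ once the sets $\Omega_i$ have small enough diameter.
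\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{upper} and Proposition~\ref{lower} with $\lambda=1/2$ give the two bounds in terms of $\kappa(1/2)$. By Proposition~\ref{numerics} below,
\[
\frac1{\kappa(1/2)}>\frac{\pi/2}{1.0432}>1.505,\qquad \frac2{\pi\kappa(1/2)}<\frac1{1.0423}<0.96 .
\]
Krivine's bound gives $K_G^\R/1.0423<1.71$. The ordering follows from these inequalities and the bounds $K_G^\HH\le1.2168$ and $1.4<K_G^\CC<1.405$ quoted in \S\ref{sec:intro}.
\end{proof}

\section{Symmetric versions of the Grothendieck inequality for octonions}
Let $\mathbb S^n(\OO)$ be the real space of matrices $A=(a_{ij})\in\OO^{n\times n}$ with $a_{ji}=\bar a_{ij}$. For such $A$ the form $B_A$ is symmetric, by \eqref{Rform}. Following \cite{FL}, put
\[
\|A\|_\theta=\max_{|\delta_i|=1}|B_A(\delta,\delta)|,\qquad \|A\|_\gamma=\max_{\|X_i\|=1}|B_A(X,X)|.
\]
Define $\|A\|_\Theta$ and $\|A\|_\Gamma$ in the same way with unit balls in place of unit spheres.

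In this setting both arguments of $B_A$ must be rounded in the same way. So the minus sign in the proof of Proposition~\ref{upper} is not available, and we use $X^{(2)}$ alone.

\begin{lemma}\label{symround}
There is a constant $c\in[\kappa(2/3),1]$ with the following property. For all unit vectors $X_1,\dots,X_n$ there are random unit octonions $\delta_i$, and vectors $Z_i$ with $\|Z_i\|^2=1-c$, such that
\[
\E\,B_A(\delta,\delta)=c\,B_A(X,X)+B_A(Z,Z)\qquad\text{for all }A\in\mathbb S^n(\OO).
\]
\end{lemma}
\begin{proof}
Take $\alpha,\beta$ for $\lambda=2/3$, and let $c=\alpha^2+2\beta^2/3$. Then $c\ge\kappa(2/3)$ by \eqref{alphabeta}. The matrices $W_i=[\alpha X_i,\beta X_i^{(2)}]$ satisfy \eqref{cov}. So Lemma~\ref{sign} gives $W_i=\E[f_i(g)g^\tp]$ with $|f_i|\le1$, where we use the same Gaussian vector $g$ for all $i$.

Given $g$, write $f_i(g)=sw$ with $0\le s\le1$ and $|w|=1$, and let $\delta_i=\pm w$ with probability $(1\pm s)/2$. Then $\E[\delta_ig^\tp]=W_i$. The remainder $\rho_i=\delta_i-W_ig$ satisfies $\E[\rho_ig^\tp]=0$ and $\E|\rho_i|^2=1-\alpha^2-\beta^2$. Hence, by Lemma~\ref{triality}(1),
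\begin{align*}
\E\,B_A(\delta,\delta)&=B_A(W,W)+\E\,B_A(\rho,\rho)\\
&=c\,B_A(X,X)+\frac{\beta^2}3B_A(X^{(1)},X^{(1)})+\E\,B_A(\rho,\rho).
\end{align*}
Expand the real coordinates of all the $\rho_i$ in an orthonormal basis of their span in $L^2$. This gives matrices $P_i$ with $\|P_i\|^2=\E|\rho_i|^2$ and $B_A(P,P)=\E B_A(\rho,\rho)$. Take $Z_i=[\beta X_i^{(1)}/\sqrt3,\,P_i]$. Then $\|Z_i\|^2=1-c$, and in particular $c\le1$.
\end{proof}

\subsection{Cones of positive semidefinite matrices}
We call $A\in\mathbb S^n(\OO)$ \emph{positive semidefinite} if
\[
B_A(\delta,\delta)=\Re\sum_{i,j}a_{ij}(\bar\delta_i\delta_j)\ge0\qquad\text{for all }\delta\in\OO^n.
\]
Summing over coordinates, we then have $B_A(X,X)\ge0$ for all families of vectors. By the Cauchy--Schwarz inequality and Lemma~\ref{realpart}, such a matrix has $\|A\|_G=\|A\|_\gamma$ and $\|A\|_{\infty,1}=\|A\|_\theta$.

\begin{proof}[Proof of Theorem~\ref{nesterov}]
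If $A$ is positive semidefinite, then $B_A(Z,Z)\ge0$ in Lemma~\ref{symround}. So $\|A\|_\theta\ge\kappa(2/3)\|A\|_\gamma$. Proposition~\ref{lower} with $\lambda=2/3$ shows that this constant cannot be improved. By Proposition~\ref{numerics}, $1.3855<1/\kappa(2/3)<1.3858$.
\end{proof}

\subsection{Symmetric Grothendieck inequality}
Let $K_\gamma^\OO$ and $K_\Gamma^\OO$ be the least constants such that $\|A\|_\gamma\le K_\gamma^\OO\|A\|_\theta$ and $\|A\|_\Gamma\le K_\Gamma^\OO\|A\|_\Theta$ for all $n$ and all $A\in\mathbb S^n(\OO)$.

\begin{corollary}
We have $K_G^\OO\le K_\Gamma^\OO\le K_\gamma^\OO$ and
\[
1.77<\frac2{\kappa(2/3)}-1\le K_\gamma^\OO\le\frac1{2\kappa(2/3)-1}<2.26.
\]
\end{corollary}
\begin{proof}
The first two inequalities are proved as in \cite{FL}. For the first, use the matrix $\bigl[\begin{smallmatrix}0&M\\M^*&0\end{smallmatrix}\bigr]$. For the second, note that $\|A\|_\Theta$ and $\|A\|_\Gamma$ are the maxima of $\|DAD\|_\theta$ and $\|DAD\|_\gamma$ over real diagonal matrices $D$ with entries in $[0,1]$.

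In Lemma~\ref{symround} we have $|B_A(Z,Z)|\le(1-c)\|A\|_\gamma$. Hence $\|A\|_\theta\ge(2c-1)\|A\|_\gamma$, which is the upper bound.

For the lower bound, let $A\ne0$ be positive semidefinite with $\|A\|_\theta=s$, and put $A'=A-\frac{s}{2n}I_n$. Then $\|A'\|_\theta\le s/2$ and $\|A'\|_\gamma\ge\|A\|_\gamma-s/2$. So $K_\gamma^\OO\ge2K_+^\OO-1$.
\end{proof}

\subsection{Cones of weighted Laplacians}
Given weights $w_{ij}\ge0$ and unit scalars $m_{ij}\in\F$, consider the Laplacian form
\[
L(x)=\frac12\sum_{i,j}w_{ij}\|x_i-x_jm_{ij}\|^2=\sum_{i,j}w_{ij}\bigl(1-\Re(m_{ij}\langle x_i,x_j\rangle)\bigr)
\]
on unit vectors. Let $L_{\mathrm{vec}}$ be its minimum over unit vectors, and $L_{\mathrm{sc}}$ its minimum over unit scalars.

\begin{theorem}
Over $\HH$ one always has $L_{\mathrm{sc}}\le\frac32L_{\mathrm{vec}}$. Over $\OO$, for each $n\ge3$ there is a Laplacian form in $8n$ variables with $L_{\mathrm{sc}}\ge1/2$ and $L_{\mathrm{vec}}\le\pi^2/(2n)$.
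\end{theorem}
\begin{proof}
The first statement is a short consequence of the quaternionic Haagerup identity of \cite{FLL}. It says that for a Gaussian vector $z\in\HH^l$ and unit vectors $x_i$, the scalars $\delta_i=\sign\langle z,x_i\rangle$ satisfy
\[
\E[\bar\delta_i\delta_j]=\sign(\langle x_i,x_j\rangle)\,p(|\langle x_i,x_j\rangle|),\qquad p(s)=\frac{3s}2\int_0^{\pi/2}\frac{\cos^4\theta\,d\theta}{\sqrt{1-s^2\sin^2\theta}}.
\]
The function $p$ is convex on $[0,1]$, with $p(0)=0$, $p(1)=1$ and $p'(1)=3/2$. Put $y=\Re(m_{ij}\langle x_i,x_j\rangle)$ and $y'=\E\Re(m_{ij}\bar\delta_i\delta_j)$. If $y\ge0$, then $y'\ge p(y)\ge1-\frac32(1-y)$. If $y<0$, then $y'\ge y$. In both cases $1-y'\le\frac32(1-y)$.

Over $\OO$, index the variables by $(k,u)$, where $k\in\{1,\dots,n\}$ is read cyclically and $u\in\{e_0,\dots,e_7\}$. Give the pair $((k,u),(k+1,v))$ the weight $1/64$ and the scalar $s_k\bar vu$, where $s_n=-1$ and $s_k=1$ otherwise. All other weights are zero. The vectors $x_{k,u}=(u\cos\frac{k\pi}n,u\sin\frac{k\pi}n)$ give $L(x)=n(1-\cos\frac\pi n)\le\pi^2/(2n)$.

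For unit scalars $\delta_k(u)$, apply Lemma~\ref{kernel} with $u$ uniform on $\{e_0,\dots,e_7\}$. Then $\|\hat\delta_k\|=1$ and
\[
L(\delta)=\sum_{k=1}^n\bigl(1-s_k(\hat\delta_k,T_{1/2}\hat\delta_{k+1})\bigr),
\]
a sum of nonnegative terms. Since $s_1\cdots s_n=-1$, some $k$ has $s_k\tr\hat\delta_k\,\tr\hat\delta_{k+1}\le0$. By \eqref{table}, the $k$th term is at least $1/2$.
\end{proof}

\appendix
\section{Estimates for $\kappa(1/2)$ and $\kappa(2/3)$}

\begin{proposition}\label{numerics}
$1.0423<\frac\pi2\kappa(1/2)<1.0432$ and $1.1335<\frac\pi2\kappa(2/3)<1.1337$.
\end{proposition}
\begin{proof}
For a finite measure $\nu$ and a function $h>0$, the Cauchy--Schwarz inequality gives $(\int\sqrt h\,d\nu)^2=\inf_{w>0}\int hw^{-1}d\nu\int w\,d\nu$. So $I(q)^2$ is an infimum of affine functions of $q$. It is therefore concave and lies below its tangent at any $q>0$. Hence, for every $q>0$,
\begin{equation}\label{tangent}
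\frac{I(q)^2}{1+7q/\lambda}\le\frac\pi2\kappa(\lambda)\le\max\Bigl\{I(q)^2-2qI(q)I'(q),\ \frac{2\lambda}7I(q)I'(q)\Bigr\}.
\end{equation}
Euler's integral gives the second equality in \eqref{defI}. The expansion \cite[15.3.11]{AS} then gives, for $0<q<1$ and $\ell=\log(1/q)$,
\[
I(q)=1+\frac{7q}4\sum_{k\ge0}c_kq^k(\ell-d_k),\qquad I'(q)=\frac74\sum_{k\ge0}c_kq^k\bigl((k+1)(\ell-d_k)-1\bigr).
\]
Here
\[
c_k=\frac{(1/2)_k(9/2)_k}{k!\,(k+1)!},\qquad d_k=\psi(k+\tfrac12)+\psi(k+\tfrac92)-\psi(k+1)-\psi(k+2),
\]
and $\psi$ is the digamma function. Thus $d_0=\frac{247}{105}-4\log2$, and the other $d_k$ follow from $\psi(x+1)=\psi(x)+1/x$. The first values are
\[
\begin{array}{c|ccccc}
k&0&1&2&3&4\\ \hline
c_k&1&1.125&1.546875&2.094727&2.749329\\
d_k&-0.420208&0.302014&0.317166&0.287679&0.256726
\end{array}
\]
For all $k$ we have $c_k\le1.4^k$ and $|d_k|<2$. So at $q=0.016$ and $q=0.07$, the terms with $k\ge8$ contribute less than $10^{-6}$ to $I$ and to $I'$. Summing the other terms gives, to within one unit in the last place,
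\[
I(0.016)=1.12953,\quad I'(0.016)=6.4394,\qquad I(0.07)=1.40238,\quad I'(0.07)=4.2430.
\]
Now apply \eqref{tangent} with $(\lambda,q)=(1/2,\,0.016)$ and with $(\lambda,q)=(2/3,\,0.07)$.
\end{proof}

\end{document}
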